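\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{The limits of instrument-based estimation of full treatment effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Instruments often move individuals into only some parts of a treatment. We characterize the exclusion restrictions under which the effect of the full treatment is nevertheless point identified for some group: every part that affects the outcome needs an instrument that reaches no other such part. We then find the best accuracy attainable in that case. With $T$ parts and $n$ individuals, the minimax error over all adaptive designs and estimators is $\exp\{-(1+o(1))(\log n)^2/(2\pi^2T)\}$ when $\log n\ll T\ll(\log n)^2$. Consistent estimation is possible if and only if $T=o((\log n)^2)$, whereas the existing estimator requires $n\gg4^T$. A linear program gives a design and an estimator that are optimal up to a constant for every $n$ and $T$.
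\end{abstract}

\section{Introduction}

This paper determines when instrumental variables (IV) point identify the effect of receiving a treatment in full, and how much data is then required. Degrees, training programs and insurance coverage are received in parts, and an instrument may shift some individuals into only a few of them. Nibbering and Oosterveen (2023) call these individuals movers. For two parts and one instrument, they bound the local average full treatment effect (LAFTE) under a double exclusion restriction. They also point out that Blackwell (2017) obtains point identification from one instrument per part, and that many programs have more than two parts.

Two questions follow. The first is whether bounds are unavoidable. Some other combination of instruments and exclusion restrictions might identify the full treatment effect, possibly for another group of individuals. The second is whether identification is of any use with many parts. The existing estimator takes an alternating sum over $2^T$ experimental arms, and its variance can be of order $4^T/n$.

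We answer the first question for any number of parts and instruments, and any set of exclusion restrictions among them. A weighted average of full treatment effects is identified if and only if every part that affects the outcome has an \emph{own instrument}: one that affects this part and cannot affect another such part, directly or indirectly. The same criterion applies to interaction effects and to every other contrast between treatment histories. In particular, if take-up of one such part can affect take-up of another, no number of instruments identifies the full treatment effect for any group.

We answer the second question with matching upper and lower bounds. The sample size needed for an error $\varepsilon$ is
\[
n=\exp\Big\{(1+o(1))\,\pi\sqrt{2T\log(1/\varepsilon)}\Big\}
\]
when $\varepsilon\to0$ and $\log(1/\varepsilon)=o(T)$. This is far smaller than $4^T$, and it is attained with one binary instrument per part. It cannot be reduced by using more instruments, by assigning them adaptively, or by targeting another group. When noncompliance comes in a bounded number of spells, the required sample size is polynomial in $T$.

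The results relate to three literatures. First, identification with several treatments has been studied model by model, starting from Imbens and Angrist (1994). Blackwell (2017), Blackwell and Pashley (2023) and Picchetti (2026) identify complier effects when each treatment depends only on its own instrument, and the sufficiency half of our criterion is their argument. Sojitra and Syrgkanis (2024) show that the always-treat effect is not identified in a two-period design with one-sided noncompliance. Goff (2024) characterizes identification in any finite selection model by a linear-span condition; see also Navjeevan, Pinto and Santos (2023). He enumerates the solutions for small supports and characterizes the selection models that identify the interaction of two cross-randomized treatments. Our proof starts from this span condition and solves it for all exclusion graphs.

Second, dynamic effects can be identified by restricting unobservables, as in Heckman, Humphries and Veramendi (2016), Han (2021), and Wang, Chan and Gao (2026). Our criterion shows when such restrictions, or others that go beyond exclusion and monotonicity, are needed.

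Third, our estimation problem reduces to a noisy form of approximate inclusion--exclusion (Linial and Nisan, 1990; Kahn, Linial and Samorodnitsky, 1996). Adaptively chosen intersections are treated in the preprint arXiv:2612.23797. Sherstov (2020) and Huang and Viola (2022) construct approximating polynomials with small coefficients, from which the order $\sqrt{T\log(1/\varepsilon)}$ in our upper bound can be derived. The pairing of a linear estimator with a dual two-point lower bound follows Donoho and Liu (1991) and Polyanskiy, Suresh and Wu (2017), who also use complex analysis to evaluate such programs. To our knowledge, the minimax theory for the full treatment effect and the exact constant in the exponent are new.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:id} gives the identification criterion, and Section~\ref{sec:est} the optimal design and rate. Section~\ref{sec:app} draws implications for applications, and Section~\ref{sec:con} concludes. All proofs are in the appendices.

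\section{Full treatment effects and exclusion restrictions}\label{sec:model}

\subsection{Model and notation}

There are instruments $Z=(Z_1,\dots,Z_J)$, each taking values in a finite set of at least two real numbers, and binary treatment parts $D=(D_1,\dots,D_m)$. An \emph{exclusion graph} specifies two things. For each part $t$, it gives a set $\pa(t)$ of parents, consisting of instruments and earlier parts. It also gives a set $\A$ of $T\ge1$ \emph{active} parts, which are those that may affect the outcome. An inactive part can stand for any binary intermediate variable. With $X=(Z,D)$,
\begin{equation}\label{eq:model}
D_t=f_t(X_{\pa(t)}),\qquad Y=Y(D_\A)\in[0,1].
\end{equation}
The take-up functions $G=(f_1,\dots,f_m)$ form the individual's compliance type. The potential outcomes $Y(h)$ are indexed by histories $h\in\{0,1\}^\A$. We write $D^g(z)$ for the parts taken by type $g$ at instrument value $z$.

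\begin{assumption}[IV model with many parts]\label{ass}\
\begin{enumerate}
\item (Independence) $Z$ has full support and is independent of $(G,\{Y(h)\}_h)$.
\item (Monotonicity) Each $f_t$ is nondecreasing in each argument.
\item (Exclusion) Treatments and outcomes satisfy \eqref{eq:model}.
\end{enumerate}
\end{assumption}

Let $\mathcal G$ be the finite set of types that satisfy monotonicity. A \emph{population} is any joint distribution of $G\in\mathcal G$ and the potential outcomes. Confounding and effect heterogeneity are therefore unrestricted.

\subsection{Causal parameters of interest}

A \emph{contrast} is a nonzero function $c$ on histories that sums to zero. Part $t$ \emph{varies} in $c$ if two histories with $c(h)\ne0$ differ at $t$. A \emph{weight} is a function $w:\mathcal G\to[0,1]$ with maximum one. For populations with $\E[w(G)]>0$, define
\begin{equation}
\theta_c(w)=\frac{\E\big[w(G)\sum_hc(h)Y(h)\big]}{\E[w(G)]}.
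\end{equation}
For the contrast $Y(\mathbf 1)-Y(\mathbf 0)$ between all active parts and none, we write $\theta(w)$ and call it a weighted LAFTE. Indicator weights give the full treatment effect for any group defined by compliance behavior. A parameter is \emph{identified} if it takes the same value in any two such populations that generate the same distribution of $(Z,D,Y)$.

\section{What instruments can identify with many parts}\label{sec:id}

\subsection{A complete criterion}

An instrument is an \emph{own instrument} of an active part $t$ if the graph has a directed path from it to $t$, and no directed path from it to any other active part.

\begin{theorem}[Identification criterion]\label{thm:id}\ \\
Under Assumption~\ref{ass}, for any exclusion graph and any contrast $c$, the parameter $\theta_c(w)$ is identified for some weight $w$ if and only if every part that varies in $c$ has an own instrument.

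If this condition fails, then for every $w$ and every type distribution with full support, there are two populations with that type distribution, the same distribution of $(Z,D,Y)$, and different values of $\theta_c(w)$.
\end{theorem}
Appendix~\ref{A:id} gives the proof.

All active parts vary in the full treatment effect. Table~\ref{tab} applies the criterion to six two-part models. The fourth and fifth have as many instruments as parts, and can satisfy the usual rank condition. They still identify no weighted LAFTE, even if the type distribution is known.

\begin{table}[t]
\centering\small
\caption{Exclusion restrictions and identification of a weighted LAFTE}\label{tab}
\begin{tabular}{llll}
\toprule
Model & Edges & Active parts & Identified\\
\midrule
Single exclusion & $Z\to D_1\to D_2,\ Z\to D_2$ & $1,2$ & No\\
Double exclusion & $Z\to D_1\to D_2$ & $1,2$ & No\\
Dynamic exclusion & $Z\to D_1\to D_2$ & $2$ & Yes\\
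State dependence & $Z_1\to D_1\to D_2\leftarrow Z_2$ & $1,2$ & No\\
Triangular first stage & $D_1\leftarrow Z_1\to D_2\leftarrow Z_2$ & $1,2$ & No\\
Treatment exclusion & $Z_1\to D_1,\ Z_2\to D_2$ & $1,2$ & Yes\\
\bottomrule
\end{tabular}

\smallskip
\parbox{0.92\textwidth}{\footnotesize Notes: the first two models are those of Nibbering and Oosterveen (2023), whose monotonicity condition is implied by ours. The third is due to Angrist, Autor and Pallais (2022), and the last to Blackwell (2017).}
\end{table}

Suppose that every active part has an own instrument. Select one for each active part, choose a low and a high value for it, and hold the remaining instruments fixed. In each active part, an individual is then a never-taker, a complier or an always-taker. Let $C$ be the set of \emph{full compliers}, the types that comply in all active parts. For $R\subseteq\A$, let $z(h,R)$ be the assignment that encourages $D_t=h_t$ for $t\notin R$ and $D_t=1-h_t$ for $t\in R$. Then
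\begin{equation}\label{eq:ie}
\E\big[Y(h)\I\{G\in C\}\big]=\sum_{R\subseteq\A}(-1)^{|R|}\,\E\big[Y\,\I\{D_\A=h\}\mid Z=z(h,R)\big].
\end{equation}
Replacing the outcome by one gives $\Prob[G\in C]$. Hence the LAFTE of the full compliers, $\theta(\I_C)$, is identified.

\subsection{Restricted access to treatment}

Some programs rule out certain take-up patterns. A part may be unavailable without an offer, or without completion of the previous part. Formally, $f_t$ must vanish on a given set $O_t$ of parent values, where $O_t$ is closed under decreasing any coordinate. Such restrictions shrink $\mathcal G$, but they do not rescue the full treatment effect.

\begin{proposition}[Restricted access]\label{prop:access}\ \\
Let all parts be active, and restrict $\mathcal G$ by any such sets $O_t$. If some part has no own instrument, then $\theta(w)$ is not identified for any weight $w$.
\end{proposition}
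Appendix~\ref{A:access} gives the proof. Restrictions that force take-up are different: mandatory completion can remove all movers and restore identification.

\section{Estimation of the LAFTE with many parts}\label{sec:est}

\subsection{Designs and risk}

We let the researcher choose the assignment mechanism as well as the estimator. Individuals $i=1,\dots,n$ are drawn independently from the population. Their instruments and parts are realized in a fixed order in which each part follows its parents. A \emph{design} sets each instrument as a function of an independent random seed, all data on earlier individuals, and the variables already realized for the current individual.

Fix $\rho\in(0,1)$, a lower bound on the size of the target group. The minimax risk is
\begin{equation}
\mathcal R_n(w)=\inf_{\text{design},\,\hat\theta}\ \sup_{\text{populations with }\E[w(G)]\ge\rho}\E\,|\hat\theta-\theta(w)|.
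\end{equation}
Call $w$ \emph{admissible} if it vanishes on every type with $f_t\equiv0$ for some active $t$. Appendix~\ref{A:id} shows that $w$ is admissible whenever $\theta(w)$ is identified.

The sample analogue of \eqref{eq:ie} is costly. Suppose that a share $1-\rho$ never takes any part and has Bernoulli$(1/2)$ outcomes. With $n_R$ individuals in arm $R$, its variance for $h=\mathbf 0$ is at least
\[
\frac{1-\rho}{4}\sum_R\frac1{n_R}\ \ge\ \frac{(1-\rho)4^{T}}{4n}.
\]

\subsection{An optimal design and estimator}

The untreated outcome of a full complier is seen only when no part is encouraged. In that arm, full compliers are mixed with everyone who would refuse some part. Encouraging the parts in $R$ reveals untreated outcomes of those who would refuse all of $R$. Formula \eqref{eq:ie} combines these arms without bias, but it is much better to accept a small bias.

For $r,k\in\{0,\dots,T\}$, let $e_r(k)=\binom kr/\binom Tr$. This is the probability that a random set of $r$ parts lies inside a given set of $k$ parts. For $a\in\mathbb R^{T+1}$, put $p_a(k)=\sum_ra_re_r(k)$. Define
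\begin{equation}\label{eq:lp}
M_T(\eta)=\min_a\Big\{\max_{0\le k\le T}\big|p_a(k)-\I\{k=0\}\big|+\eta\|a\|_1\Big\}.
\end{equation}
This is a linear program with $O(T)$ variables and constraints. Let $a$ solve it for $\eta=n^{-1/2}$. If $a=0$, set $\hat\theta=0$. Otherwise proceed as follows, independently for each individual.
\begin{enumerate}
\item Draw $H_i\in\{\mathbf 0,\mathbf 1\}$ with equal probabilities, and draw $r_i$ with probabilities $|a_r|/\|a\|_1$.
\item Draw $R_i$ uniformly among the subsets of $\A$ of size $r_i$, and assign $z(H_i,R_i)$.
\item Record $V_i=2\|a\|_1\operatorname{sign}(a_{r_i})\,\I\{D_{i,\A}=H_i\}$.
\end{enumerate}
The estimator is the ratio
\begin{equation}\label{eq:hat}
\hat\theta=\frac{\hat\mu_{\mathbf 1}-\hat\mu_{\mathbf 0}}{\max(\hat\mu_C,\rho)},\qquad
\hat\mu_h=\frac1n\sum_{i:H_i=h}V_iY_i,\qquad
\hat\mu_C=\frac1n\sum_{i:H_i=\mathbf 0}V_i.
\end{equation}

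\begin{theorem}[Finite-sample optimality]\label{thm:finite}\ \\
For all $n,T\ge1$ the following holds.
\begin{enumerate}
\item For every exclusion graph with $T$ active parts and every admissible weight,
\[
\mathcal R_n(w)\ge\frac{1-\rho}{20}\,M_T(n^{-1/2}).
\]
\item If every active part has an own instrument, then in every population with $\Prob[G\in C]\ge\rho$ the estimator \eqref{eq:hat} satisfies
\[
\E\,|\hat\theta-\theta(\I_C)|\le\frac5\rho\,M_T(n^{-1/2}).
\]
\end{enumerate}
\end{theorem}
Appendix~\ref{A:finite} gives the proof. The ratio of the two bounds depends only on $\rho$. Adaptivity, extra instruments and other target groups can therefore improve on \eqref{eq:hat} by at most a constant factor. The lower bound also holds under restricted access, since its proof only removes take-up from an existing type.

\subsection{The minimax rate}

Let $\mathcal R_{n,T}=\mathcal R_n(\I_C)$ in any graph in which all $T$ active parts have own instruments. The graph and $T$ may change with $n$.

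\begin{theorem}[Minimax rate for the LAFTE]\label{thm:rate}\
\begin{enumerate}
\item If $n\to\infty$, $T/\log n\to\infty$ and $T/(\log n)^2\to0$, then
\[
\mathcal R_{n,T}=\exp\Big\{-(1+o(1))\frac{(\log n)^2}{2\pi^2T}\Big\}.
\]
\item As $n\to\infty$, $\mathcal R_{n,T}\to0$ if and only if $T/(\log n)^2\to0$.
\item If $n\ge9^T$, then $\mathcal R_{n,T}$ lies between $\frac{1-\rho}{20}\,2^T/\sqrt n$ and $\frac5\rho\,2^T/\sqrt n$.
\end{enumerate}
\end{theorem}
Appendix~\ref{A:rate} gives the proof. The unbiased weights in \eqref{eq:ie} are thus optimal for very short programs. For longer programs they fail well before the problem itself becomes impossible.

\begin{corollary}[Required sample size]\ \\
If $\varepsilon\to0$ and $\log(1/\varepsilon)/T\to0$, the smallest $n$ with $\mathcal R_{n,T}\le\varepsilon$ satisfies
\[
\log n=(1+o(1))\,\pi\sqrt{2T\log(1/\varepsilon)}.
\]
\end{corollary}
To see this, apply the first part of Theorem~\ref{thm:rate} at $1\pm\delta$ times this value of $\log n$, and use that the risk is nonincreasing in $n$.

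There is also a closed-form alternative to \eqref{eq:lp}. It damps the inclusion--exclusion weights by a Poisson tail, as Orlitsky, Suresh and Wu (2016) do for the Good--Toulmin estimator:
\begin{equation}\label{eq:poisson}
a_r=(-1)^r\binom Tr\,\Prob[\mathrm{Poisson}(s)>r],\qquad s=\frac{(\log n)^2}{64T}.
\end{equation}
Appendix~\ref{A:rate} shows that these weights give, for all $n\ge2$ and $T\ge1$,
\begin{equation}\label{eq:explicit}
M_T(n^{-1/2})\le2\exp\Big\{-\frac{(\log n)^2}{128T}\Big\}+n^{-1/4}.
\end{equation}
When $T$ is proportional to $\log n$, the risk is therefore polynomially small in $n$. Outside the third part of Theorem~\ref{thm:rate}, we do not determine the exponent of that polynomial.

\subsection{Few spells of noncompliance}

Noncompliance is often persistent. Consider the treatment exclusion model with $T$ ordered parts, in which each part is active and has one binary instrument as its only parent. Suppose that each individual's never-taker parts form at most $K\le T$ runs of consecutive parts, and likewise for the always-taker parts.

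Let $d$ be the least degree of a polynomial that is within $\varepsilon$ of $\I\{k=0\}$ on $\{0,\dots,K\}$. For $2^{-K}\le\varepsilon\le1/3$, it is known that $d=\Theta(\sqrt{K\log(1/\varepsilon)})$ (Buhrman, Cleve, de Wolf and Zalka, 1999).

\begin{proposition}[Polynomial sample size with few spells]\label{prop:spells}\ \\
Let $0<\varepsilon<1/2$. Over these populations, the minimax risk for $\theta(\I_C)$ is at most
\[
\frac5\rho\Big(\varepsilon+\frac{6(4T)^d}{\sqrt n}\Big).
\]
It is at least $(1-\rho)\varepsilon/20$ whenever $n\le(T/K)^{2d}$.
\end{proposition}
Appendix~\ref{A:spells} gives the proof. For a fixed small error, the required sample size is polynomial in $T$, with an exponent of order $\sqrt K$.

\section{Implications for empirical applications}\label{sec:app}

Nibbering and Oosterveen (2023) study two years of Medicaid coverage in the Oregon health insurance experiment. Coverage in the first year plausibly affects coverage in the second. By Theorem~\ref{thm:id}, even an ideal second lottery would not identify the two-year effect for any compliance group. It would identify an effect of second-year coverage with first-year coverage held fixed, since the second lottery is an own instrument of the second part.

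In a degree program, later parts require earlier ones. Proposition~\ref{prop:access} shows that no combination of admission cutoffs and completion incentives identifies the effect of the full degree from exclusion and monotonicity alone. In both settings, researchers must report bounds or defend further assumptions.

In factorial and repeated encouragement experiments with separate take-up decisions, the criterion can hold. The obstacle is then statistical, and \eqref{eq:lp} says how to allocate the sample. Its value gives the attainable accuracy, up to a constant, before any data are collected.

\section{Conclusion}\label{sec:con}

Exclusion restrictions identify a full treatment effect exactly when each part that matters for the outcome has its own instrument. In that case, $n$ individuals support $o((\log n)^2)$ parts and no more. A nonadaptive design with one binary instrument per part attains the best possible accuracy up to a constant.

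These limits concern models built from independence, exclusion and monotonicity. Restrictions that tie take-up decisions together can relax them, as the result on spells shows. It remains open which economic models of choice do so when early take-up affects later take-up.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item \emph{A negative answer to Linial and Nisan's adaptive approximate inclusion-exclusion question and a sharp threshold for model pool selection} (2026). arXiv:2612.23797.
\item Angrist, J., D. Autor and A. Pallais (2022). Marginal effects of merit aid for low-income students. \emph{Quarterly Journal of Economics} 137.
\item Blackwell, M. (2017). Instrumental variable methods for conditional effects and causal interaction in voter mobilization experiments. \emph{Journal of the American Statistical Association} 112.
\item Blackwell, M. and N. Pashley (2023). Noncompliance and instrumental variables for $2^K$ factorial experiments. \emph{Journal of the American Statistical Association} 118.
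\item Buhrman, H., R. Cleve, R. de Wolf and C. Zalka (1999). Bounds for small-error and zero-error quantum algorithms. \emph{Proceedings of FOCS}.
\item Donoho, D. and R. Liu (1991). Geometrizing rates of convergence, II. \emph{Annals of Statistics} 19.
\item Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.
\item Han, S. (2021). Identification in nonparametric models for dynamic treatment effects. \emph{Journal of Econometrics} 225.
\item Heckman, J., J. Humphries and G. Veramendi (2016). Dynamic treatment effects. \emph{Journal of Econometrics} 191.
\item Huang, X. and E. Viola (2022). Approximate degree, weight, and indistinguishability. \emph{ACM Transactions on Computation Theory} 14.
\item Imbens, G. and J. Angrist (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62.
\item Kahn, J., N. Linial and A. Samorodnitsky (1996). Inclusion-exclusion: exact and approximate. \emph{Combinatorica} 16.
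\item Linial, N. and N. Nisan (1990). Approximate inclusion-exclusion. \emph{Combinatorica} 10.
\item MacWilliams, F. and N. Sloane (1977). \emph{The Theory of Error-Correcting Codes}. North-Holland.
\item Navjeevan, M., R. Pinto and A. Santos (2023). Identification and estimation in a class of potential outcomes models. Working paper.
\item Nibbering, D. and M. Oosterveen (2023). Instrument-based estimation of full treatment effects with movers. arXiv:2306.07018.
\item Orlitsky, A., A. Suresh and Y. Wu (2016). Optimal prediction of the number of unseen species. \emph{Proceedings of the National Academy of Sciences} 113.
\item Picchetti, P. (2026). Finite population inference for factorial designs and panel experiments with imperfect compliance. arXiv:2601.16749.
\item Polyanskiy, Y., A. Suresh and Y. Wu (2017). Sample complexity of population recovery. \emph{Proceedings of COLT}.
\item Sherstov, A. (2020). Algorithmic polynomials. \emph{SIAM Journal on Computing} 49.
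\item Sojitra, R. and V. Syrgkanis (2024). Dynamic local average treatment effects. arXiv:2405.01463.
\item Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society.
\item Wang, R., K. C. G. Chan and F. Gao (2026). Principal treatment effects with time-varying nonadherence: instrumented hidden Markov models for survival outcomes. arXiv:2612.00904.
\end{list}}

\appendix

\section{Proof Theorem~\ref{thm:id}}\label{A:id}

\subsection{Sufficiency}

Let $\Delta$ be the set of varying parts. For each $t\in\Delta$, select an own instrument and two of its values, and fix all other instruments. The selected instruments are distinct. Each $D_t$ with $t\in\Delta$ is a nondecreasing function of its selected instrument alone. The other active parts do not respond to the selected instruments.

Let $w$ indicate the types that comply in every $t\in\Delta$ and whose other active parts equal the value shared by all histories with $c(h)\ne0$. For such a history, define $z(h,R)$ for $R\subseteq\Delta$ as in Section~\ref{sec:id}. The sum
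\[
\sum_{R\subseteq\Delta}(-1)^{|R|}\,\I\{D^g_\A(z(h,R))=h\}
\]
factors over the active parts. The factor for $t\in\Delta$ is one for a complier and zero otherwise. The factor for $t\notin\Delta$ is $\I\{D_t=h_t\}$. So the sum equals $w(g)$. Multiplying by $Y(h)$ or by one and taking expectations identifies $\E[w(G)Y(h)]$ and $\E[w(G)]$. For $\Delta=\A$ this is \eqref{eq:ie}.

It remains to check that $w\not\equiv0$. For each $t\in\Delta$, take a directed path from its selected instrument to $t$. These paths are disjoint and contain no other active part. Let the first part on each path indicate that the instrument is at least its high value, and let each later part copy its predecessor. Make all other parts constant, at the required values where they are active. This type has $w=1$.

\subsection{Necessity}

For $x=(z,d)$, let $I_g(x)=\I\{D^g(z)=d\}$. Let $\mathcal L_h$ be the span of the functions $g\mapsto I_g(x)$ with $d_\A=h$.

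\emph{Step 1: identification requires $w\in\mathcal L_h$ whenever $c(h)\ne0$.} This is the span condition of Goff (2024), and we include the argument. If $w\notin\mathcal L_h$, choose $u:\mathcal G\to\mathbb R$ orthogonal to $\mathcal L_h$ with $\sum_gu(g)w(g)\ne0$. Take any type distribution with full support. Given $G=g$, let the potential outcomes be independent Bernoulli variables with mean $1/2$, except that $Y(h)$ has mean $1/2+\delta u(g)/\Prob[G=g]$ for small $\delta$. Then
\[
\Prob[D=d,Y=1\mid Z=z]=\tfrac12\Prob[D=d\mid Z=z]+\delta\,\I\{d_\A=h\}\sum_gu(g)I_g(x).
\]
The last term is zero, whereas $\theta_c(w)$ changes with $\delta$.

Every element of $\mathcal L_{\mathbf 1}$ vanishes on the types with $f_t\equiv0$ for some active $t$. Hence identification of $\theta(w)$ implies that $w$ is admissible.

Now suppose that a varying part $t$ has no own instrument. Choose $h,h'$ with $c(h)c(h')\ne0$ and $h_t\ne h'_t$. By Step 1, it suffices to show that $\mathcal L_h\cap\mathcal L_{h'}=\{0\}$.

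\emph{Step 2: the span of the functions $I_g$.} For a set $B$ of parts, write $\sigma_B(x)=\prod_{s\in B}(2d_s-1)$ and $\pa(B)=\bigcup_{s\in B}\pa(s)$. Let $\mathcal T_B$ be the space of functions $\sigma_B(x)\phi(x_{\pa(B)})$ with $\phi$ arbitrary. We claim that the $I_g$ span $\sum_B\mathcal T_B$.

We have $I_g(x)=\prod_s\I\{f_s(x_{\pa(s)})=d_s\}$. Consider factor $s$. The choices $f_s\equiv0$ and $f_s\equiv1$ give two factors that add up to one. The difference of the factors for $f_s$ and $f'_s$ is $\sigma_s(f_s-f'_s)$. The indicator of a single parent value $y$ is the difference of the nondecreasing functions $\I\{\cdot\ge y\}$ and $\I\{\cdot\ge y,\ \cdot\ne y\}$. So the possible factors span exactly the constants and the functions $\sigma_s\phi(x_{\pa(s)})$. The $f_s$ can be chosen separately for each $s$, and multiplying out proves the claim.

\emph{Step 3: the intersection is zero.} Let $w\in\mathcal L_h\cap\mathcal L_{h'}$. Then $w(g)=\langle\alpha,I_g\rangle=\langle\alpha',I_g\rangle$ for all $g$, where $\alpha$ is supported on $\{d_\A=h\}$ and $\alpha'$ on $\{d_\A=h'\}$. By Step 2, $\langle\alpha,\tau\rangle=\langle\alpha',\tau\rangle$ for all $B$ and all $\tau\in\mathcal T_B$. We show that $\alpha$ is orthogonal to every $\mathcal T_B$, which gives $w=0$.

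(i) Suppose that $t\notin B$. Then $\sigma_t\tau\in\mathcal T_{B\cup\{t\}}$. Since $\sigma_t$ takes opposite constant values on the two supports, the identity for $\sigma_t\tau$ reads $\langle\alpha,\tau\rangle=-\langle\alpha',\tau\rangle$. Together with the identity for $\tau$, this gives $\langle\alpha,\tau\rangle=0$.

(ii) Suppose that $t\in\pa(B)$. Then $\tau'=\tau\,\I\{d_t=h_t\}$ lies in $\mathcal T_B$, and $\langle\alpha,\tau\rangle=\langle\alpha,\tau'\rangle=\langle\alpha',\tau'\rangle=0$.

(iii) Consider a general $B$. If a part $s\notin B$ is active or lies in $\pa(B)$, then each $\tau\in\mathcal T_B$ agrees on the support of $\alpha$ with an element of $\mathcal T_{B\cup\{s\}}$. We may therefore assume that $B$ contains $\A$ and every part in $\pa(B)$. By (ii), we may also assume that $t$ has no child in $B$.

Let $B_0$ consist of the parts in $B\setminus\{t\}$ that are active or have no child in $B$, together with all parts that are their ancestors. Then $t\notin B_0$. Put $B_1=B\setminus(B_0\cup\{t\})$. From a part in $B_1$, following children within $B$ must end at $t$, since otherwise the part would lie in $B_0$. We claim that
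\begin{equation}\label{eq:parents}
\pa(B)\subseteq\pa(B_0)\cup B_1\cup\A.
\end{equation}
An instrument with a child in $B_1\cup\{t\}$ has a path to $t$. It is not an own instrument, so it also has a path to another active part. The first part on that path lies in $B_0$, so the instrument is in $\pa(B_0)$. Next, a part in $\pa(B)$ has a child in $B$. If it is neither active nor in $B_1$, it belongs to $B_0$ as an ancestor of another member, and so it is in $\pa(B_0)$. This proves \eqref{eq:parents}.

The active parts are constant on the support of $\alpha$. By \eqref{eq:parents}, each $\tau\in\mathcal T_B$ agrees there with a function of the form
\[
\sigma_{B_0}\,\phi(x_{\pa(B_0)},d_{B_1})=\sum_{E\subseteq B_1}\sigma_{B_0\cup E}\,\phi_E(x_{\pa(B_0)}),
\]
where we expand the dependence on $d_{B_1}$ in the basis $\{\sigma_E\}$. Each term lies in $\mathcal T_{B_0\cup E}$, and $t\notin B_0\cup E$. Case (i) now gives $\langle\alpha,\tau\rangle=0$. \qed

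\section{Proof Proposition~\ref{prop:access}}\label{A:access}

Step 1 of Appendix~\ref{A:id} holds for any set of types. Identification thus requires
\[
w(g)=\sum_z\alpha(z)\prod_sf_s(z,\mathbf 1)=\sum_z\alpha'(z)\prod_s\big(1-f_s(z,\mathbf 0)\big),
\]
where each $f_s$ uses only the coordinates of its parents. Call $f_s(y)$ a free value if $y\notin O_s$. The function $f_s\equiv0$ is allowed, and for $y\notin O_s$ so are $\I\{\cdot\ge y\}$ and $\I\{\cdot\ge y,\ \cdot\ne y\}$. Hence the constant and the free values are linearly independent functions of $f_s$. It follows that the monomials with at most one free value from each part are linearly independent, and we may compare coefficients. The first sum contains only monomials of degree $T$.

If some part $s$ is a parent of a part $s'$, each monomial in the first sum contains a value of $f_{s'}$ at $d_s=1$. No such value occurs in the second sum, so $w=0$.

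Otherwise all parents are instruments. Let $t$ have no own instrument, so that each of its parents is also a parent of another part. Take a monomial $\prod_sf_s(z_{\pa(s)})$ of free values. In the second sum, its coefficient is the negative of the coefficient of the same monomial without the factor $t$. This is because both coefficients sum $\alpha'$ over the same set of instrument values. The latter monomial has degree $T-1$, so its coefficient is zero. Again $w=0$. \qed

\section{Proof Theorem~\ref{thm:finite}}\label{A:finite}

\subsection{Upper bound}

For $h\in\{\mathbf 0,\mathbf 1\}$, let $S_h$ be the set of active parts in which the individual takes the value $h_t$ under both assignments. Let $E_h$ be the event that there is no active part in which the individual takes $1-h_t$ under both. Then
\[
\I\{D_\A(z(h,R))=h\}=\I_{E_h}\I\{R\subseteq S_h\},\qquad \I\{G\in C\}=\I_{E_h}\I\{S_h=\emptyset\}.
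\]
Averaging over the design gives $\E[\hat\mu_h]=\E[Y(h)\I_{E_h}p_a(|S_h|)]$. The same holds for $\hat\mu_C$ with $h=\mathbf 0$ and the outcome replaced by one.

Let $\varepsilon=\max_k|p_a(k)-\I\{k=0\}|$. As estimators of $\E[Y(h)\I\{G\in C\}]$ and $\Prob[G\in C]$, the three averages have bias at most $\varepsilon$ and variance at most $2\|a\|_1^2/n$. Since $|\theta|\le1$ and $\Prob[G\in C]\ge\rho$, the error of \eqref{eq:hat} is at most $1/\rho$ times the sum of their absolute errors. Therefore
\begin{equation}\label{eq:upper}
\E|\hat\theta-\theta|\le\frac3\rho\Big(\varepsilon+\frac{\sqrt2\,\|a\|_1}{\sqrt n}\Big)\le\frac5\rho\Big(\varepsilon+\frac{\|a\|_1}{\sqrt n}\Big).
\end{equation}
For the optimal $a$, this is the stated bound. If $a=0$ is optimal, then $M_T=1$ and the bound is trivial.

\subsection{Lower bound}

For $\psi\in\mathbb R^{T+1}$, write $m_r(\psi)=\sum_k\psi(k)e_r(k)$. Linear programming duality gives
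\begin{equation}\label{eq:dual}
M_T(\eta)=\max\big\{\psi(0):\ \|\psi\|_1\le1,\ \ |m_r(\psi)|\le\eta\ \text{ for all }r\big\}.
\end{equation}
Take any feasible $\psi$ with $\psi(0)\ge0$, for $\eta=n^{-1/2}$.

\emph{Two populations.} Fix a type $g^*$ with $w(g^*)=1$. For $S\subseteq\A$, let $g_S$ be obtained from $g^*$ by setting $f_t\equiv0$ for $t\in S$. Admissibility gives $w(g_S)=0$ for $S\ne\emptyset$.

Put $\lambda=(1-\rho)/2$. Define a distribution $\nu$ on $\{0,\dots,T\}$ by giving mass $\rho$ to $0$, mass $\lambda|\psi(k)|$ to each $k$, and the remaining mass to $T$. The remaining mass is at least $\lambda$. Draw $k$ from $\nu$, draw $S$ uniformly among the sets of size $k$, and let $G=g_S$.

Given $S$, all potential outcomes are independent Bernoulli variables with mean $1/2$, except that $Y(\mathbf 0)$ has mean
\[
\frac12\pm\frac{\lambda\psi(k)}{4\nu(k)}\in\Big[\frac14,\frac34\Big].
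\]
The two signs define two populations. Both have $\E[w(G)]=\nu(0)\ge\rho$, and their values of $\theta(w)$ differ by at least $\lambda\psi(0)/2$.

\emph{One observation.} Condition on the seed and on all earlier individuals. The record $X=(Z,D)$ of the next individual is then a function of $S$, so it has the same distribution in both populations. Let $x^\circ$ be the record when $S=\A$, and put $R=\{t\in\A:f^*_t(x^\circ_{\pa(t)})=1\}$.

If $R\subseteq S$, then $x^\circ$ solves the recursive equations of the design and of type $g_S$, so $X=x^\circ$. Conversely, a record with $D_\A=\mathbf 0$ solves the equations for $S=\A$. It therefore equals $x^\circ$, which forces $R\subseteq S$. Hence
\[
D_\A=\mathbf 0\iff R\subseteq S\iff X=x^\circ.
\]
With $r=|R|$, this event has probability $q=\sum_k\nu(k)e_r(k)\ge\nu(T)\ge\lambda$. Given the event, $Y$ is Bernoulli with mean $1/2\pm\lambda m_r(\psi)/(4q)\in[1/4,3/4]$. Given any other record, $Y$ is Bernoulli$(1/2)$ in both populations. Bounding the Kullback--Leibler divergence by the chi-square divergence, one observation contributes at most
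\[
q\cdot\frac{16}3\Big(\frac{\lambda m_r(\psi)}{2q}\Big)^2\le\frac43\lambda\eta^2\le\frac2{3n}.
\]

\emph{Conclusion.} By the chain rule and Pinsker's inequality, the total variation distance between the two samples is at most $1/\sqrt3$. Le Cam's two-point bound gives
\begin{equation}\label{eq:lower}
\mathcal R_n(w)\ge\frac12\cdot\frac{\lambda\psi(0)}2\Big(1-\frac1{\sqrt3}\Big)\ge\frac{1-\rho}{20}\,\psi(0).
\end{equation}
Maximizing over $\psi$ completes the proof. \qed

\section{Proof Theorem~\ref{thm:rate}}\label{A:rate}

The main step is the evaluation of the linear program.

\begin{lemma}[Noisy inclusion--exclusion]\label{lem}\ \\
If $L/\sqrt T\to\infty$ and $L/T\to0$, then
\[
M_T(e^{-L})=\exp\Big\{-(1+o(1))\frac{2L^2}{\pi^2T}\Big\}.
\]
\end{lemma}

Both bounds use the substitution $x=\tanh^2v$ and a frequency $\omega$ proportional to $L$. Thus $\omega^2/T\to\infty$, while $\omega^2/T=o(\omega)$ and $\log T=o(\omega)$. We use the beta integral and the product formula for the gamma function:
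\begin{equation}\label{eq:F}
F(u):=\int_{\mathbb R}e^{2iuv}\sech^{2T}v\,dv=\frac{2^{2T-1}|\Gamma(T+iu)|^2}{\Gamma(2T)}=F(0)\prod_{j\ge0}\Big(1+\frac{u^2}{(T+j)^2}\Big)^{-1}.
\end{equation}
So $F$ is positive, even, and decreasing in $|u|$. We have $\cosh v\le e^{v^2/2}$ and $\sum_{j\ge0}(T+j)^{-2}\le1/(T-1)$, and therefore
\begin{equation}\label{eq:Flow}
F(u)\ge\sqrt{\pi/T}\,e^{-u^2/(T-1)}.
\end{equation}

\subsection{Lower bound in Lemma~\ref{lem}}

Fix $\delta>0$ and let $\omega=(1+\delta)2L/\pi$. For a real polynomial $Q$, define
\[
\Lambda_\omega[Q]=-\int_{\operatorname{Im}v=b}Q(\tanh^2v)\,\frac{e^{2i\omega v}}{v^2}\,dv,\qquad 0<b<\pi/2.
\]
By Cauchy's theorem this does not depend on $b$. It is real, by the symmetry $v\mapsto-\bar v$. On the line of integration, $|e^{2i\omega v}|=e^{-2\omega b}$ and $\int|v|^{-2}|dv|=\pi/b$. Put
\[
\tilde\psi(k)=\Lambda_\omega\Big[\tbinom Tkx^k(1-x)^{T-k}\Big].
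\]
We bound its moments, its norm and its value at zero.

\emph{Moments.} Since $\sum_k\binom Tkx^k(1-x)^{T-k}e_r(k)=x^r$, we have $m_r(\tilde\psi)=\Lambda_\omega[x^r]$. On the line $b=\pi/4$ we have $|\tanh v|=1$. Hence $|m_r(\tilde\psi)|\le4e^{-\pi\omega/2}$ for all $r$.

\emph{Norm.} For $v=y+ib$ and $x=\tanh^2v$,
\[
|x|+|1-x|=\frac{\cosh^2y+\sin^2b}{\cosh^2y-\sin^2b}\le1+2\tan^2b.
\]
Take $b=\omega/(2T)$, which tends to zero. The binomial theorem gives
\[
\|\tilde\psi\|_1\le N:=\frac\pi b\,e^{-2\omega b+2T\tan^2b}=\frac{2\pi T}{\omega}\exp\Big\{-(1+o(1))\frac{\omega^2}{2T}\Big\}.
\]

\emph{Value at zero.} Regard $\tilde\psi(0)=\Lambda_\omega[(1-x)^T]$ as a function of $\omega$, for fixed $T$. Differentiating twice cancels the factor $v^{-2}$. The contour can then be moved to the real line, so the second derivative is $4F(\omega)$. The function and its first derivative decay exponentially as $\omega\to\infty$. With \eqref{eq:Flow}, it follows that
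\[
\tilde\psi(0)=4\int_\omega^\infty(u-\omega)F(u)\,du\ge2T\,F(\omega+\sqrt T)\ge2\sqrt{\pi T}\exp\Big\{-(1+o(1))\frac{\omega^2}T\Big\}.
\]

Now set $\psi=\tilde\psi/N$. Since $1/N\le e^{o(\omega)}$, its moments are at most $e^{-(1+\delta+o(1))L}$. So $\psi$ is eventually feasible in \eqref{eq:dual} for $\eta=e^{-L}$. Moreover,
\[
\psi(0)\ge\frac{\omega}{\sqrt{\pi T}}\exp\Big\{-(1+o(1))\frac{\omega^2}{2T}\Big\}\ge\exp\Big\{-(1+o(1))(1+\delta)^2\frac{2L^2}{\pi^2T}\Big\}.
\]
Letting $\delta\to0$ proves the lower bound.

\subsection{Upper bound in Lemma~\ref{lem}}

Fix $\delta\in(0,1/9)$. Put $\delta'=2\log2/\log(1/\delta)$ and $\omega=L/(\pi/2+2\delta')$. The exact inclusion--exclusion weights are the coefficients of $(1-x)^T$. We remove the high frequencies from this function, and then damp the result at large $k$.

\emph{Step 1: frequency truncation.} Fourier inversion of \eqref{eq:F} gives
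\begin{equation}\label{eq:inv}
\sech^{2T}v=\frac1\pi\int_{\mathbb R}F(u)\cos(2uv)\,du.
\end{equation}
Since $F(u)=O(|u|^{2T-1}e^{-\pi|u|})$, this extends to $|\operatorname{Im}v|<\pi/2$. In particular, $F/\pi$ is a probability density with moment generating function $\cos(\gamma/2)^{-2T}$ for $|\gamma|<\pi$.

For complex $x$ with $|x|<1$, let $v=\operatorname{artanh}\sqrt x$ and $\beta=2|\operatorname{Im}v|$. Then $\sech^2v=1-x$. Also, $2\operatorname{Im}v$ is the argument of $(1+\sqrt x)(1-\overline{\sqrt x})$, which has real part $1-|x|$ and modulus $|1-x|$. Therefore
\begin{equation}\label{eq:beta}
0\le\beta<\frac\pi2,\qquad\cos\beta=\frac{1-|x|}{|1-x|}.
\end{equation}
Define
\[
P(x)=\frac1\pi\int_{-\omega}^{\omega}F(u)\cos(2uv)\,du,\qquad U(x)=(1-x)^T-P(x).
\]
The integrand is even in $\sqrt x$, so both functions are analytic in the unit disc, with real Taylor coefficients. From $|\cos(2uv)|\le e^{|u|\beta}$, \eqref{eq:inv} and the moment generating function,
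\begin{equation}\label{eq:PU}
|P(x)|\le e^{\omega\beta},\qquad|U(x)|\le2e^{-\omega(\gamma-\beta)}\cos(\gamma/2)^{-2T}\quad\text{for }\beta\le\gamma<\pi.
\end{equation}
By Cauchy's estimate, each Taylor coefficient of $P$ is at most $e^{\pi\omega/2}$ in absolute value.

\emph{Step 2: from $x$ to $k$.} For $Q(x)=\sum_rq_rx^r$, let $Q^\sharp(k)=\sum_{r\le T}q_re_r(k)$. The polynomial $(1-x)^T$ is mapped to $\I\{k=0\}$, so $\I\{k=0\}-P^\sharp(k)=U^\sharp(k)$.

Because $\binom Tke_r(k)=\binom{T-r}{k-r}$, the number $\binom TkQ^\sharp(k)$ is the coefficient of $x^k$ in $Q(x)(1-x)^{-(T-k+1)}$. For $1\le k<T$, put $\kappa=k/T$ and apply Cauchy's formula on the circle $x=\kappa e^{i\varphi}$. We use \eqref{eq:beta} and the standard bound $\binom Tk\kappa^k(1-\kappa)^{T-k}\ge(8k(1-\kappa))^{-1/2}$ (MacWilliams and Sloane, 1977, Chapter 10, Lemma 7). The result is
\begin{equation}\label{eq:cauchy}
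|Q^\sharp(k)|\le\sqrt{\frac{8k}{1-\kappa}}\;\frac1{2\pi}\int_{-\pi}^{\pi}|Q(x)|(\cos\beta)^{T-k+1}\,d\varphi.
\end{equation}

\emph{Step 3: the error for $k\le\delta T$.} On the circle, $(\cos\beta)^{-2}\ge1+4\kappa\sin^2(\varphi/2)$. Since $\log(1+y)\ge y/2$ on $[0,1]$, we get $(\cos\beta)^{\delta T}\le e^{-\delta k\varphi^2/\pi^2}$. The average of this bound over $\varphi$ is at most $(\delta k)^{-1/2}$. As $T-k+1\ge\delta T+(1-2\delta)T$, \eqref{eq:cauchy} yields
\begin{equation}\label{eq:small}
|U^\sharp(k)|\le\frac3{\sqrt\delta}\,\sup_{|x|<1}|U(x)|(\cos\beta)^{(1-2\delta)T}.
\end{equation}
This also holds for $k=0$, because $U^\sharp(0)=U(0)$.

We bound the supremum in two cases, using $\cos\beta\le e^{-\beta^2/2}$. Let $\gamma_0=2\omega/T$, which tends to zero. If $\beta\le\gamma_0$, take $\gamma=\gamma_0$ in \eqref{eq:PU}. The expression is then at most
\[
2\exp\Big\{-(1+o(1))\frac{\omega^2}T+\omega\beta-\frac{(1-2\delta)T\beta^2}2\Big\}\le2\exp\Big\{-\Big(1-\frac1{2(1-2\delta)}+o(1)\Big)\frac{\omega^2}T\Big\}.
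\]
If $\beta>\gamma_0$, take $\gamma=\beta$ and use $\cos\beta\le\cos^4(\beta/2)$. The expression is then at most
\[
2(\cos\beta)^{(1/2-2\delta)T}\le2e^{-(1-4\delta)\omega^2/T}.
\]
Hence, uniformly in $0\le k\le\delta T$,
\begin{equation}\label{eq:err}
\big|P^\sharp(k)-\I\{k=0\}\big|\le\exp\Big\{-\Big(\frac12-2\delta+o(1)\Big)\frac{\omega^2}T\Big\}.
\end{equation}

\emph{Step 4: damping.} Let $\ell=\lceil2\omega/\log(1/\delta)\rceil$ and $p(k)=(1-k/T)^\ell P^\sharp(k)$. The bound \eqref{eq:err} continues to hold for $p$.

For $\delta T<k\le(1-\delta)T$, \eqref{eq:PU} and \eqref{eq:cauchy} give
\[
|P^\sharp(k)|\le\sqrt{8T/\delta}\;\sup_\beta e^{\omega\beta-\delta T\beta^2/2}=\sqrt{8T/\delta}\;e^{\omega^2/(2\delta T)}=e^{o(\omega)}.
\]
So $|p(k)|\le e^{-\delta\ell+o(\omega)}$ in this range. For $k>(1-\delta)T$, the bound on the coefficients gives
\[
|p(k)|\le\delta^\ell(T+1)e^{\pi\omega/2}\le(T+1)e^{-(2-\pi/2)\omega}.
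\]
Both bounds are exponentially small in $\omega$, and hence negligible compared with \eqref{eq:err}.

Finally, $(1-k/T)e_r(k)=(1-r/T)\big(e_r(k)-e_{r+1}(k)\big)$, where the right side is zero for $r=T$. Each factor $1-k/T$ thus at most doubles the $\ell_1$ norm of the coefficients. So $p=p_a$ for some $a$ with
\[
e^{-L}\|a\|_1\le e^{-L}\,2^\ell(T+1)e^{\pi\omega/2}\le2(T+1)e^{-\delta'\omega},
\]
which is also negligible. Substituting $a$ into \eqref{eq:lp},
\[
\log M_T(e^{-L})\le-\frac{1/2-2\delta+o(1)}{(\pi/2+2\delta')^2}\cdot\frac{L^2}T.
\]
Letting $\delta\to0$, so that $\delta'\to0$, completes the proof of Lemma~\ref{lem}. \qed

\subsection{The closed-form weights}

Let $\mathrm{La}_k(y)=\sum_r\binom kr(-y)^r/r!$ be the Laguerre polynomial. It satisfies $\int_0^\infty e^{-y}\mathrm{La}_k(y)\,dy=\I\{k=0\}$, and $|\mathrm{La}_k(y)|\le e^{y/2}$ for $y\ge0$ (Szeg\H{o}, 1975, equation 7.21.3). Since $\Prob[\mathrm{Poisson}(s)>r]=\int_0^se^{-y}y^r/r!\,dy$, the weights \eqref{eq:poisson} give
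\[
p_a(k)=\int_0^se^{-y}\mathrm{La}_k(y)\,dy.
\]
The approximation error is therefore at most $2e^{-s/2}$. Moreover,
\[
\|a\|_1\le\sum_r\frac{(sT)^r}{(r!)^2}\le e^{2\sqrt{sT}}=n^{1/4}.
\]
This proves \eqref{eq:explicit}.

\subsection{Completion of the proof}

By Theorem~\ref{thm:finite}, $\mathcal R_{n,T}$ and $M=M_T(n^{-1/2})$ agree up to factors that depend only on $\rho$. The first part is Lemma~\ref{lem} with $L=\frac12\log n$.

In the second part, sufficiency follows from \eqref{eq:explicit}. For necessity, suppose that $M\to0$ along a sequence on which $(\log n)/\sqrt T$ is bounded. Then $T\to\infty$, and $\xi=\min\{\sqrt{\log(1/M)},\,T^{1/4}\}\to\infty$. Eventually $e^{-\xi\sqrt T}\le n^{-1/2}$. Since $M_T$ is nondecreasing,
\[
M_T(e^{-\xi\sqrt T})\le M\le e^{-\xi^2}.
\]
By Lemma~\ref{lem}, the left side equals $e^{-(2/\pi^2+o(1))\xi^2}$. This is a contradiction, because $2/\pi^2<1$.

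For the third part, let $\eta=n^{-1/2}\le3^{-T}$. The weights $a_r=(-1)^r\binom Tr$ have no approximation error, so $M\le2^T\eta$. Conversely, $\psi(k)=\eta(-1)^k\binom Tk2^{T-k}$ has $\|\psi\|_1=3^T\eta\le1$ and $m_r(\psi)=(-1)^r\eta$. By \eqref{eq:dual}, $M\ge\psi(0)=2^T\eta$. \qed

\section{Proof Proposition~\ref{prop:spells}}\label{A:spells}

\emph{Upper bound.} Let $q$ be a polynomial of degree $d\le K$ with error at most $\varepsilon$. For a set $S$ of parts, put $x_t=\I\{t\in S\}$ and $x_0=0$. The number of runs of $S$ is $N(S)=\sum_tx_t(1-x_{t-1})$. Newton's formula gives
\[
q(N)=\sum_{j\le d}\Delta^jq(0)\binom Nj,
\]
where the forward differences satisfy $|\Delta^jq(0)|\le2^{j+1}$, because $|q|\le2$ on $\{0,\dots,K\}$. Next, $\binom{N(S)}j$ is the sum of the $\binom Tj$ products of $j$ distinct terms $x_t(1-x_{t-1})$. Each product expands into at most $2^j$ monomials with coefficients $\pm1$. Hence $q(N(S))=\sum_Rb_R\I\{R\subseteq S\}$, with
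\[
\|b\|_1\le2\sum_{j\le d}\frac{(4T)^j}{j!}\le6(4T)^d.
\]
Use \eqref{eq:hat} with $R_i$ drawn with probabilities $|b_R|/\|b\|_1$, and with $V_i=2\|b\|_1\operatorname{sign}(b_{R_i})\I\{D_{i,\A}=H_i\}$. The derivation of \eqref{eq:upper} applies with $q(N(S_h))$ in place of $p_a(|S_h|)$ and $b$ in place of $a$. This gives the stated bound.

\emph{Lower bound.} No polynomial of degree less than $d$ has error at most $\varepsilon$. By linear programming duality, there is a $\psi$ supported on $\{0,\dots,K\}$ with $\|\psi\|_1\le1$ and $\psi(0)>\varepsilon$ that is orthogonal to all such polynomials. Thus $m_r(\psi)=0$ for $r<d$. For $r\ge d$, the inequality $e_r(k)\le(k/T)^r$ gives $|m_r(\psi)|\le(K/T)^d\le n^{-1/2}$.

Apply the construction of Appendix~\ref{A:finite} with $g^*$ the full complier. Its types have no always-taker parts, and they have either $|S|\le K$ or $S=\A$. So they have at most $K$ runs, and \eqref{eq:lower} gives the result. \qed

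\end{document}
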